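# Critical filling for quantum localization in open Bose-Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the maximally excited state of $N$ repulsive bosons on an open chain of $M$ sites is exponentially localized. We treat the exact quantum state in the thermodynamic limit, at any fixed coupling $\Lambda=U(N-1)/8T\ge0.7$, and prove that there is a sharp transition at a critical length $M_c$. On shorter chains the state is pinned to the central site, with a decay rate that we identify. On longer chains its density is a squared cosine of width $M-M_c$. The critical filling $N/M_c$ always exceeds one, and tends to one at strong coupling. The visibility is the same in the two phases.

## I. Introduction

Quantum localization is usually associated with disorder [1]. On a lattice, interactions can also confine particles, by binding many bosons into a narrow soliton [2]. On a ring this soliton has no preferred position, and the ground state is a superposition of its translates [3].

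Franzosi, Giampaolo and Illuminati [4] proposed that open ends remove this obstruction. Using small-system diagonalization and a product-state ansatz, they found that the maximally excited state of the repulsive chain localizes exponentially at the center for $\Lambda\gtrsim0.7$. Their data are at unit filling.

A product state, however, omits the tunneling of the whole soliton. Pinto, Haque and Flach [5] studied the competition between tunneling and boundary energy shifts for a few particles. The closest work to ours is that of Mansikkamäki *et al.* [6]. They showed by degenerate perturbation theory that a stack of $N$ bosons is expelled from about $N/2$ sites at each end, and that it bunches toward the middle as the filling grows. Blain *et al.* [7] recently gave approximate squared-sine profiles for $N=2,3$. These are expansions in $T/U$ at fixed $N$. They do not control the thermodynamic limit, where the competing effects arise at diverging orders, and counting orders leaves unit filling borderline.

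In the present work we solve the problem without perturbation theory, throughout the range $\Lambda\ge0.7$. We prove localization, locate the boundary of the localized phase, and find the density beyond it. In particular, the localization reported in Ref. [4] does not survive the thermodynamic limit at unit filling.

We borrow four tools: Lévy-Leblond's splitting of the particles [8], Agmon's exponential weights [9], the reduction of a metastable system to one configuration per well [10], and duplicate variables [11].

## II. Model and methods

Let $M=2d+1$, $I=\{-d,\dots,d\}$, and
$$H=\frac U2\sum_{j=-d}^d n_j(n_j-1)-T\sum_{j=-d}^{d-1}(a_j^\dagger a_{j+1}+\text{h.c.}).$$
Set $T=1$ and $g=U(N-1)=8\Lambda$. On the infinite chain define
$$K=-\mathcal A-\frac U2\sum_j n_j(n_j-1),\qquad \mathcal A=\sum_j(a_j^\dagger a_{j+1}+\text{h.c.}),$$
with $E_N=\inf\operatorname{spec}K$. After changing the sign of $a_j$ on odd sites, the maximally excited state of $H$ becomes the unique ground state $\Psi\ge0$ of $K$ restricted to $I$.

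Two quantities of the infinite chain enter the result. The first is the semi-classical soliton $\varphi$, the unit vector minimizing
$$e(f)=-\langle f,Af\rangle-\frac g2\sum_jf_j^4,\qquad (Af)_j=f_{j+1}+f_{j-1}.$$
It solves $(A+g\varphi^2)\varphi=\mu\varphi$, and we write $\mu=2\cosh\kappa$. The second is the soliton bandwidth $w_N=\max_kE_N(k)-E_N$, where $E_N(k)$ is the lowest energy at total quasimomentum $k$. Define
$$M_c=\kappa^{-1}\ln(1/w_N).$$

**Theorem.** *Fix $\Lambda\ge0.7$ and let $N\to\infty$ with $\liminf M/N>0$.*

*(a) There is $\alpha(\Lambda)>0$, tending to $1$ as $\Lambda\to\infty$, such that*
$$\alpha-o(1)\le\frac{M_c}N\le1-\frac{\ln(1+\varphi_0^2)}\kappa+o(1).$$

*(b) If $\limsup M/M_c<1$, then $\sum_j|\langle n_j\rangle/N-\varphi_j^2|\to0$. Uniformly on the chain,*
$$\langle n_j\rangle\le C_\theta Ne^{-2\theta|j|}\quad\text{for every }\theta<\kappa,\qquad \ln\langle n_j\rangle=-2\kappa|j|+o(N).$$

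*(c) If $\liminf M/M_c>1$ and $L=M-M_c$, then*
$$\sum_j\Big|\frac{\langle n_j\rangle}N-\frac2L\cos^2\Big(\frac{\pi j}L\Big)\mathbf 1_{|j|\le L/2}\Big|\to0 .$$

*(d) The visibility converges to that of the one-particle state $\varphi$, whatever the filling.*

By (a), case (c) includes every filling $N/M\le1$.

**Conventions.** Constants $C,c>0$ are independent of $N$, which is taken large. Vectors are real functions of the occupations $n$, or of the positions $x_1,\dots,x_N$. A configuration also denotes its basis vector. Inequalities between vectors are entrywise. We write $\varphi^y$ for $\varphi$ translated to site $y$, and $\tau$ for the unit shift.

We have $\|\mathcal A\|=2N$ and $\|K-E_N\|\le CN$. Put $Q[u]=\langle u,(K-E_N)u\rangle\ge0$. For bounded $\omega$ and $v=e^\omega u$, expansion gives
$$Q[v]=\langle e^{2\omega}u,(K-E_N)u\rangle+\sum_{n,n'}\mathcal A(n,n')\,[\cosh(\omega(n)-\omega(n'))-1]\,v(n)v(n').\tag{1}$$
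The same identity holds in the position basis. The lemmas below use only $UN=g+O(1/N)$, so they also hold with a fixed number of particles removed at the same $U$.

### The semi-classical soliton

Let $e_0=\inf e$, and define
$$G(\rho)=\inf\operatorname{spec}(-A-g\rho)+\frac g2\|\rho\|^2=\inf_{\|f\|=1}\Big[e(f)+\frac g2\|\rho-f^2\|^2\Big].$$
This function is Lipschitz on probability vectors.

**Lemma 1.** *For $g\ge28/5$ the minimizer $\varphi$ exists and is unique up to sign and translation. It can be taken even and positive, with $\varphi_0^2\ge7/8$ and $e^{-\kappa}\le\varphi_{j+1}/\varphi_j\le1/4$ for $j\ge0$. Moreover $\mu>5$, the operator $h=\mu-A-g\varphi^2\ge0$ has a gap above its kernel $\varphi$, and for probability vectors $\rho$,*
$$G(\rho)-e_0\ge c\min_y\|\rho-(\varphi^y)^2\|^2.\tag{2}$$

*Proof.* The top eigenvalue of $A+v\delta_0$ is $\sqrt{4+v^2}$. Hence the maximum of $\langle f,Af\rangle$ at fixed $f_0^2=p$ is $2s$, with $s=\sqrt{1-p^2}$. Choosing $s=2/g$ gives $-e_0\ge g/2+2/g$.

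Now let $p=\max_jf_j^2$. For $1/2\le p\le7/8$ we have $\sum f_j^4\le p^2+(1-p)^2$, so
$$e(f)-e_0\ge\frac g2\big[(s-2/g)^2-(1-p)^2\big].$$
This is positive, since the concave function $s-1+p$ exceeds $5/14\ge2/g$ at both endpoints. For $p\le1/2$ we have $-e(f)\le2s+gp/2$, which is largest at $p=1/2$, the case just treated. By continuity, $e(f)\ge e_0+c$ whenever $p\le7/8+c$. Thus $G\ge e_0+c'$ whenever $\max\rho\le7/8$.

Consider the closed convex set $\{\rho\ge0:\sum\rho_j\le1,\ \rho_0\ge7/8\}$. There the top eigenvalue of $A+g\rho$ is at least $\sqrt{4+(7g/8)^2}>5$. By min-max, the remaining spectrum is at most $2+g/8$. The gap is therefore at least $0.46g$.

The positive eigenvector $f$ satisfies $f_{j+1}+f_{j-1}\ge\frac{17}4f_j$ for $j\ne0$. So $f_{j+1}-f_j/4\ge4(f_j-f_{j-1}/4)$ for $j\ge1$, and boundedness forces $f_j\le f_{j-1}/4$. The same holds on the left, so $1-f_0^2\le2/17$.

The matrix $\operatorname{diag}(f^2)-f^2(f^2)^{\mathsf T}$ then has absolute row sums at most $60/289$. Second-order perturbation theory gives the Hessian bound
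$$G''\ge g-\frac{2g^2}{0.46g}\cdot\frac{60}{289}>0.09g .$$
So $G$ has a unique minimizer on this set, which is even, and grows quadratically away from it. The second formula for $G$ identifies this minimizer with $\varphi^2$. Finally, $\varphi_{j+1}+\varphi_{j-1}\le\mu\varphi_j$, and the same recursion with reversed inequalities gives $\varphi_{j+1}\ge e^{-\kappa}\varphi_j$. ∎

### The quantum bound state

Write $\mathcal G(n)=G(n/N)-e_0$. We locate the soliton by a smoothed median. Let $\vartheta$ be $0$ below $\delta$, $1$ above $1-\delta$, and linear in between, with $\delta=1/3$ unless stated otherwise. Set
$$z(n)=\sum_y\Big[\vartheta\Big(N^{-1}\sum_{j\ge y}n_j\Big)-\mathbf 1_{y\le0}\Big].$$
If $n_y\ge(1-\delta)N$, then $z=y$. A hop changes $z$ by at most $1/((1-2\delta)N)$. It changes $z$ only if both configurations lie in the barrier region
$$B=\{\max_jn_j\le(1-\delta)N+1\}.$$
By (2), $\mathcal G$ is bounded below on $B$ by a positive constant.

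**Lemma 2.**

*(i) $|E_N-Ne_0|\le C$ and $K-E_N\ge N\mathcal G-C$.*

*(ii) $E_{N-1}-E_N\to\mu$.*

*(iii) For each $\beta>0$, $K-E_N\ge\frac12\beta N\mathbf 1_{\mathcal G\ge\beta}-e^{-cN}$.*

*Proof.* (i) Let $\rho_Y$ be the empirical distribution of $Y=(x_2,\dots,x_N)$. In a symmetric state, $\langle\delta_{x_1x_2}\rangle=\langle\rho_Y(x_1)\rangle=\langle\|\rho_Y\|^2\rangle+O(1/N)$. Therefore
$$\frac{\langle K\rangle}N=\Big\langle-A_1-g\rho_Y(x_1)+\frac g2\|\rho_Y\|^2\Big\rangle+O(1/N).\tag{3}$$
The right side is at least $\langle G(n/N)\rangle-C/N$. The state $\varphi^{\otimes N}$ gives $E_N\le Ne_0$.

(ii) In a near-ground state, (i) and (2) give $\langle\delta_{x_1x_2}\rangle\to\sum\varphi_j^4$. Tracing out one particle yields
$$E_{N-1}\le E_N-e_0+\frac g2\sum\varphi_j^4+o(1)=E_N+\mu+o(1).$$

Conversely, let $u(Y)\ge0$ be a near-ground state of $N-1$ particles. For $z(Y)=y+s$ with $0\le s<1$, let $f_Y$ be the normalization of $(1-s)\varphi^y+s\varphi^{y+1}$. A hop changes $f_Y$ by $O(1/N)$, so the $Y$-dependence of $f_Y$ costs energy $O(1/N)$. By (i) and (2), the state $u(Y)f_Y(x_1)$ has energy $E_{N-1}-\mu+o(1)$. It need not be symmetric, because by positivity the bosonic ground energy is the absolute one.

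(iii) Let $u\ge0$ be the normalized ground state of $K-E_N-\frac12\beta N\mathbf 1_{\mathcal G\ge\beta}$ in a finite box, and suppose its eigenvalue is negative. Apply (1) with $\omega=\varepsilon N\min(\mathcal G,\beta)$, which changes by at most $C\varepsilon$ per hop. With (i) we get
$$\langle v,(N\mathcal G/2-C-CN\varepsilon^2)v\rangle\le0 .$$
For small $\varepsilon$ the bracket is at least $\beta N/8$ where $\mathcal G\ge\beta/2$, and at least $-\beta N/8$ elsewhere. Hence $\|\mathbf 1_{\mathcal G\ge\beta}u\|^2\le e^{-\varepsilon\beta N}$. Since $Q\ge0$, the eigenvalue is at least $-e^{-cN}$. Now let the box grow. ∎

**Lemma 3.** *Let $\theta>0$, $\eta\ge0$ and $2\cosh\theta+\eta<\mu$. Every normalized $u\ge0$ with $(K-E_N)u\le\eta u$ satisfies*
$$\Big\langle\exp\Big(2\theta\sum_{i\le k}|x_i-z|\Big)\Big\rangle_u\le C,\qquad k=1,2.\tag{4}$$
*Moreover, if $D_\ell$ is the set where some particle is farther than $\ell$ from $z$, then*
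$$K-E_N\ge3\,\mathbf 1_{D_\ell}-CNe^{-c\ell}.\tag{5}$$

*Proof.* Let $Y$ denote the other $N-k$ particles, so that
$$K=K_{N-k}-\sum_{i\le k}[A_i+Un_{x_i}(Y)]+O(U).$$
Fix $\varepsilon>0$. If $\mathcal G(Y)<\beta$ with $\beta$ small, then $Y/N$ is close to some $(\varphi^y)^2$ and $z=y$. In that case $Un_{x_i}(Y)\le\varepsilon/2$ whenever $|x_i-z|>\ell_0$, for a suitable constant $\ell_0$. If $\mathcal G(Y)\ge\beta$, Lemma 2(iii) for $K_{N-k}$ outweighs the attraction, which is at most $kg$. Using Lemma 2(ii), we obtain on functions symmetric in $Y$
$$K-E_N\ge\sum_{i\le k}(\mu-\varepsilon-A_i-g\mathbf 1_i),\qquad \mathbf 1_i=\mathbf 1_{|x_i-z|\le\ell_0}.$$

Apply (1) with $\omega=\theta\sum_{i\le k}\min(|x_i-z|,R)$. Hops of the first $k$ particles change $\omega$ by at most $\theta+O(1/N)$, and other hops change it by $O(1/N)$. Thus
$$[k(\mu-\varepsilon-2\cosh\theta)-\eta-o(1)]\,\|v\|^2\le g\sum_{i\le k}\|\mathbf 1_iv\|^2 .$$
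The right side is bounded for $k=1$. For $k=2$ it is bounded by the result for $k=1$. Letting $R\to\infty$ proves (4).

For (5), take the ground state of $K-E_N-3\,\mathbf 1_{D_\ell}$ in a finite box. If its eigenvalue is negative, (4) applies with $\eta=3<\mu-2$ and small $\theta$. The eigenvalue is then at least $-3\|\mathbf 1_{D_\ell}u\|^2\ge-CNe^{-2\theta\ell}$. ∎

We now mark one configuration in each well. Let $X_0$ have $\lfloor N\varphi_j^2\rfloor$ particles on each site $j\ne0$ and the rest at the origin. It is even, it is supported in $|j|\le C\ln N$, and it lies within $C\ln N$ of $N\varphi^2$ in $\ell^1$. Let $X_y$ be its translates and $\mathcal S=\{X_y\}$.

**Lemma 4.** *If $u$ vanishes on $\mathcal S$, then $Q[u]\ge\gamma\|u\|^2$, where $\gamma=\exp(-N^{2/3})$.*

*Proof.* Call a configuration allowed if it lies in a given finite box and not in $\mathcal S$. Let $u\ge0$ be the normalized ground state on allowed configurations, with energy $E_N+\lambda$. We may assume $\lambda\le1$.

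By Lemmas 2(i) and 3, half the weight of $u$ lies in $\bigcup_y\mathcal N_y$. Here $\mathcal N_y$ consists of the $n$ supported within $C\ln N$ of $y$ with $\|n-N(\varphi^y)^2\|\le C\sqrt N$. It has at most $e^{C\ln^2N}$ elements. Each is joined to $X_y$ by at most $R=C\sqrt N\ln^2N$ hops, along which $n_y>2N/3$.

The eigenvalue equation at an allowed $n$ gives $u(n)\ge u(n')/(CN)$ for every neighbor $n'$. The vector $s=-(K-E_N-\lambda)u\ge0$ is supported on forbidden configurations, and at each of them it is at least the value of $u$ at any neighbor. For each $y$, start from the maximum of $u$ in $\mathcal N_y$ and follow the path to its first forbidden configuration. These endpoints are distinct, so
$$\|s\|^2\ge\tfrac12(CN)^{-2R}e^{-C\ln^2N}.$$
Finally, $0\le Q[u+ts]\le\lambda-2t\|s\|^2+CNt^2\|s\|^2$ for all $t$. Optimizing gives $\lambda\ge\|s\|^2/(CN)\ge\gamma$. ∎

## III. Soliton tunneling and the critical length

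For $0\le\lambda\le\gamma/16$, let $\psi_y^\lambda$ equal $1$ at $X_y$, vanish on the rest of $\mathcal S$, and solve $(K-E_N-\lambda)\psi=0$ off $\mathcal S$. It exists by Lemma 4, and it minimizes $Q-\lambda\|\cdot\|^2$ given its values on $\mathcal S$. It is nonnegative, because the restricted resolvent has nonnegative entries. Put
$$\psi_y=\psi_y^0,\qquad Z=\|\psi_0\|^2\ge1,\qquad \Gamma=Q[\psi_0],\qquad p_j=\|a_j\psi_0\|^2 .$$
Then $\|\psi_y^\lambda-\psi_y\|\le2\lambda\sqrt Z/\gamma$, and
$$(K-E_N)\psi_0=\Gamma X_0-\sum_{r\ne0}t_rX_r,\qquad t_r=t_{-r}=(\mathcal A\psi_0)(X_r)\ge0.\tag{6}$$

**Lemma 5.**

*(i) For some $\sigma>0$, $\|e^{\sigma N|z|}\psi_0^\lambda\|\le e^{o(N)}$. Hence $Z=e^{o(N)}$, and for $r\neq0$ both $t_r$ and $\langle\psi_0,\psi_r^\lambda\rangle$ are at most $e^{-\sigma N|r|+o(N)}$.*

*(ii) $\Gamma=2\sum_{r\ge1}t_r$. If $w$ vanishes on $\mathcal S$, then*
$$Q\Big[\sum_yF_y\psi_y+w\Big]=\sum_{r\ge1}t_r\|F-\tau^rF\|^2+Q[w].\tag{7}$$

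*(iii) For every $\theta<\kappa$,*
$$\|a_j\psi_0^\lambda\|^2\le CNZe^{-2\theta|j|},\qquad\|a_ja_{j'}\psi_0\|^2\le CN^2Ze^{-2\theta(|j|+|j'|)}.$$

*Proof.* (i) Let $\mathcal G\ge\beta$ on $B$, and set
$$\sigma=(1-2\delta)\operatorname{arccosh}(1+\beta/8).\tag{8}$$
Apply (1) to $u=\psi_0^\lambda$ with $\omega=\sigma N\min(|z|,R)$. The source at $X_0$ is at most $\Gamma\le CN$. With Lemma 2(iii),
$$Q[v]-\lambda\|v\|^2\le CN+\tfrac14\beta N\|\mathbf 1_Bv\|^2\le CN+\tfrac12Q[v]+e^{-cN}\|v\|^2.$$
Lemma 4 applied to $v-X_0$ gives $\gamma\|v\|^2\le4Q[v]+CN$. Together these yield $\|v\|^2\le CN/\gamma$, uniformly in $R$. The bound on $t_r$ follows because $z=r$ at the neighbors of $X_r$. The overlap bound follows by Cauchy–Schwarz.

(ii) By (6), the left side of (7) is $Q[w]$ plus a convolution form in $F$ with symbol $\Gamma-2\sum_{r\ge1}t_r\cos kr$. The symbol is nonnegative and smallest at $k=0$. If it were positive there, Lemma 4 would give $\inf\operatorname{spec}(K-E_N)>0$, which is false.

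(iii) We now know that $\Gamma\le e^{-cN}$, and $(K-E_N)\psi_0^\lambda\le(\lambda+\Gamma)\psi_0^\lambda$. Thus (4) holds for every $\theta<\kappa$. By (i), every fixed exponential moment of $z$ in the normalized state is bounded. Hölder's inequality completes the proof. ∎

In particular, $\|\sum F_y\psi_y\|^2=(1+o(1))Z\|F\|^2$. We next need lower bounds.

**Lemma 6.**

*(i) $p_j\ge e^{-2\kappa|j|-o(N)}$ uniformly for $|j|\le CN$. Likewise, $\|a_j\Psi\|^2\ge\Psi(X_0)^2e^{-2\kappa|j|-o(N)}$ for $|j|\le d$, if $d\le CN$.*

*(ii) $\Gamma\ge e^{-o(N)}\langle\varphi,\tau\varphi\rangle^N$.*

*Proof.* (i) Let $\chi\ge0$ be the normalized ground state of $K_{N-1}$ on the configurations supported in $|j|\le\ln^2N$ with $n_0\ge2N/3$. Its energy is $E'=E_{N-1}+o(1)$. Indeed, by Lemmas 2(iii) and 5, the $(N-1)$-particle version of $\psi_0$ has relative weight $O(N^{-2})$ outside this set, so its restriction is a suitable trial state. The counting and path argument of Lemma 4 shows that $\chi\ge e^{-o(N)}$ at the configuration obtained from $X_0$ by removing one central particle.

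Take $u=\psi_0$ with $m$ arbitrary, or $u=\Psi$ with $m=d$. In both cases $\langle\chi,a_j(K-E_N)u\rangle\ge0$ for $|j|\le m$. Use
$$a_jK=Ka_j-a_{j+1}-a_{j-1}-Un_ja_j$$
and $K\chi\le E'\chi$. The numbers $b_j=\langle\chi,a_ju\rangle\ge0$ then satisfy
$$b_{j+1}+b_{j-1}\le(E'-E_N)\,b_j .$$
By Lemma 2(ii), $E'-E_N=2\cosh\kappa'$ with $\kappa'\to\kappa$. The minimum principle gives
$$b_j\ge b_0\frac{\sinh\kappa'(m+1-|j|)}{\sinh\kappa'(m+1)}\ge cb_0e^{-\kappa'|j|}.$$
Since $\|a_ju\|\ge b_j$ and $b_0\ge e^{-o(N)}u(X_0)$, the claim follows.

(ii) Let $P_s=e^{-s(K-E_N)}$, whose entries lie in $[0,1]$. Integrating (6) against $P_{s'}$ for $0\le s'\le s$, and evaluating at $X_1$, gives
$$s\Gamma\ge(P_s\psi_0)(X_1)\ge\langle X_1,P_sX_0\rangle.\tag{9}$$

Write $K-E_N=\sum_ih_i^y+V$, where $h^y$ is the translate of $h$ and $V$ is diagonal. Completing the square in each $n_j$ gives
$$V\le-N\mu+\frac{g^2}{2U}\sum_j\varphi_j^4+\frac{UN}2-E_N\le C.$$
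Hence $P_s\ge e^{-Cs}(e^{-sh^y})^{\otimes N}$ entrywise.

Take $s=\sqrt N$ and $y\in\{0,1\}$. The gap of $h$ gives $e^{-sh^y}(x,x')\ge(1-1/N)\varphi_x^y\varphi_{x'}^y$ for $|x|,|x'|\le\ln^2N$. With $\Theta_y=(\varphi^y)^{\otimes N}$ and $n$ supported in this range,
$$\langle n,P_sX_y\rangle\ge e^{-o(N)}\Theta_y(n)\Theta_y(X_y).$$
Here $\Theta_y(X_y)^2$ is the multinomial probability of a configuration with $O(\ln N)$ occupied sites and relative entropy $O(\ln N/N)$. It is therefore at least $e^{-C\ln^2N}$. Summing over $n$ gives $\langle X_1,P_{2s}X_0\rangle\ge e^{-o(N)}\langle\varphi,\tau\varphi\rangle^N$, and (9) concludes. ∎

**Proof of (a).** Applying (7) and Lemma 4 at each quasimomentum shows that $E_N(k)-E_N$ equals $2\sum_{r\ge1}t_r(1-\cos kr)$ up to a factor $e^{o(N)}$. The maximum of this sum lies between $\Gamma$ and $2\Gamma$.

Put $J=\sum_{r\ge1}r^2t_r$. By Lemmas 5(i) and 6(ii), there is a fixed $r_0$ such that the terms $r>r_0$ contribute $o(J)$. Consequently
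$$\Gamma=e^{-\kappa M_c+o(N)},\qquad J=e^{-\kappa M_c+o(N)}.\tag{10}$$
By Lemma 1,
$$\langle\varphi,\tau\varphi\rangle\ge2e^{-\kappa}\sum_{j\ge0}\varphi_j^2=e^{-\kappa}(1+\varphi_0^2).$$
With Lemma 6(ii), this proves the upper bound in (a). Lemma 5 gives the lower bound with $\alpha=\sigma/\kappa$.

For large $g$ we can improve $\alpha$. Since $e_0\le-g/2$,
$$G(\rho)-e_0\ge\frac g2(1-\max\rho)^2-2 .$$
Thus $\varphi_0^2\to1$. For any fixed small $\delta$ and large $g$, we may repeat Lemma 5(i) with $\beta=g\delta^2/2-3$. As $\kappa=\ln g+O(1)$, Eq. (8) gives $\sigma/\kappa\to1-2\delta$. Since $\delta$ is arbitrary, we can take $\alpha\to1$. ∎

## IV. Exponential localization and visibility

Let $\mathbf 1_I$ project onto configurations inside the chain, and let $E_N+\lambda$ now be the energy of $\Psi$. For $X_y$ inside the chain, define $\psi_y^{I,\lambda}$ like $\psi_y^\lambda$, but require it to vanish outside. Then $0\le\psi_y^{I,\lambda}\le\psi_y^\lambda$. Write $\psi_y^I=\psi_y^{I,0}$.

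The difference $u_y=\psi_y-\psi_y^I$ vanishes on $\mathcal S$, so
$$Q[\psi_y^I]=\Gamma+W_y,\qquad W_y=Q[u_y].$$
The quantity $W_y$ is the energy cost of the walls for a soliton at $y$.

Let $P=p_d+p_{d+1}$ and $\xi=(1-\mathbf 1_I)\psi_0$. Using $\mathbf 1_I\psi_0$ as a competitor for $\psi_0^I$ gives
$$W_0\le Q[\xi]=\langle\xi,\mathcal A\mathbf 1_I\psi_0\rangle\le2\sqrt{p_dp_{d+1}}\le P.$$
Since $\|u_0\|^2\le P/\gamma$, it follows at any filling that
$$\lambda\le(1+o(1))(\Gamma+P)/Z\le e^{-cN}.\tag{11}$$

**Proof of (b).** Lemmas 5 and 6 give $P=e^{-\kappa M+o(N)}$. By (10), $\Gamma\le e^{-cN}P$. The key step is to show that every other site costs more than the center:
$$W_y\ge(3-o(1))P\qquad(y\ne0).\tag{12}$$

By symmetry take $y>0$, and put $m=n_{y+d}+n_{y+d+1}$. Where $m\ge1$ a particle is outside the chain, so $u_y=\psi_y$ there. We have $\mathbf 1_{m\ge1}\ge m-m(m-1)/2$. Lemma 5(iii) with $\theta>\kappa/2$ shows that the second term contributes $o(P)$. Hence $\|\mathbf 1_{m\ge1}u_y\|^2\ge(1-o(1))P$.

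By Lemma 5(i), configurations with $|z-y|>d/2$ contribute $o(P)$ to this norm. The others lie in $D_{d/3}$. Now (5) gives
$$W_y\ge(3-o(1))P-CNe^{-cd}\|u_y\|^2 .$$
Since $\|u_y\|^2\le W_y/\gamma$, this proves (12).

Put $F_x=\Psi(X_x)$. By Lemma 4, $\Psi=\sum_xF_x\psi_x^{I,\lambda}$. Pairing the eigenvalue equation with $\psi_y^I$ yields
$$(\Gamma+W_y)F_y-\sum_{x\ne y}t_{x-y}F_x\le\lambda\sum_xF_x\langle\psi_y,\psi_x^\lambda\rangle .$$
By (11), the diagonal term on the right is at most $(1+o(1))PF_y$. Also
$$t_r\le\min(\Gamma,e^{-\sigma N|r|/2})\le Pe^{-cN|r|},$$
because $P\ge e^{-CN}$. With (12) we obtain
$$F_y\le\sum_{x\ne y}e^{-cN|x-y|}F_x\qquad(y\ne0).$$
The maximum of $F_ye^{cN|y|/2}$ can therefore occur only at $y=0$. Thus $F_y\le e^{-cN|y|/2}F_0$.

It follows that $\|\Psi-F_0\psi_0\|\le e^{-c'N}$ and $F_0^2Z\to1$. The upper bound on $\langle n_j\rangle$ follows from $\Psi\le\sum_yF_y\psi_y^\lambda$ and Lemma 5(iii). The matching lower bound is Lemma 6(i). Finally, $|z|<1/2$ with probability tending to one, and $\langle\mathcal G\rangle\to0$. By (2), $\langle n_j\rangle/N\to\varphi_j^2$ for each $j$, and Scheffé's lemma gives convergence in $\ell^1$. ∎

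**Proof of (d).** The visibility is $(S_{\max}-S_{\min})/(S_{\max}+S_{\min})$, where $S(k)$ is the momentum distribution. Up to normalization and a shift by $\pi$, $S$ is the Fourier transform of
$$R(r)=\sum_{x,Y}\Psi(x,Y)\Psi(x+r,Y).$$
Let $y(Y)$ be the center of the soliton nearest to $\rho_Y$. Equations (2), (3) and (11) give $\langle h_1^{y(Y)}\rangle\to0$. By the gap of $h$, $\Psi$ is within $o(1)$ of a vector $\varphi^{y(Y)}(x)u(Y)$. Hence $R(r)\to\langle\varphi,\tau^r\varphi\rangle$.

Moving one particle by $r$ sites changes $z$ by at most $3|r|/N$. Cauchy–Schwarz and (4) then give $R(r)\le Ce^{-c|r|}$. The normalized momentum distribution therefore converges uniformly to $|\hat\varphi(k+\pi)|^2$. ∎

## V. Role of the chain length

We now prove (c). Here $L\ge cN$. Fix a small $\varepsilon>0$ and put $L_\pm=L\pm2\varepsilon N$.

**Energy.** Let $F_y=\cos(\pi y/L_-)$ for $|y|\le L_-/2$, and zero otherwise. Set $v=\sum F_y\psi_y$ and $\xi=(1-\mathbf 1_I)v$. We have $F_y\le\pi(L_-/2-|y|)/L_-$ on its support, so Lemma 5(iii) gives
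$$\|\xi\|\le\frac{C\sqrt{NZ}}{L_-}\,e^{-\theta(M_c/2+\varepsilon N)} .$$
For $\theta$ close to $\kappa$, Eq. (10) implies $Q[\xi]\le e^{-cN}J/L^2$. By (7),
$$Q[\mathbf 1_Iv]\le J\|F-\tau F\|^2+Q[\xi].$$
Therefore
$$\lambda\le(1+o(1))\frac JZ\frac{\pi^2}{L_-^2}.\tag{13}$$

**Confinement.** Now let $F_y=\Psi(X_y)$, and write $\Psi=\sum F_y\psi_y+w$. Equation (7) and Lemma 4 give $\|w\|^2\le\lambda/\gamma\to0$. So $f=\sqrt ZF$ has $\|f\|\to1$.

Outside the chain, $-w=\sum F_y\psi_y$ is a sum of nonnegative terms. Hence
$$\frac1N\sum_yF_y^2\,p_{d+1-|y|}\le\|w\|^2\le\frac\lambda\gamma .$$
For $L_+/2<|y|\le d$, Lemma 6(i) and (10) give $p_{d+1-|y|}\ge Je^{2\kappa\varepsilon N-o(N)}$. With (13),
$$\sum_{|y|>L_+/2}f_y^2\le e^{-cN}/L^2.\tag{14}$$

**Profile.** Let $\varepsilon\to0$ slowly enough that these errors remain negligible. Equations (7) and (13) give
$$\sum_{r\ge1}t_r\|f-\tau^rf\|^2\le(1+o(1))\frac{\pi^2}{L^2}\sum_{r\le r_0}r^2t_r .$$
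Thus $\|f-\tau^rf\|^2\le(1+o(1))(\pi r/L)^2$ for some $r\le r_0$. By (14), this remains true after truncating $f$ to $|y|\le L_+/2$.

On each residue class modulo $r$, this form is a Dirichlet Laplacian. Its two lowest eigenvalues are asymptotically $(\pi r/L)^2$ and $4(\pi r/L)^2$. So, up to $o(1)$ in $\ell^2$, $f$ is a multiple of $\cos(\pi y/L)$ on each class within the window. Consequently $\sum_yf_y^2\delta_{y/L}$ converges weakly to $2\cos^2(\pi s)\,ds$ on $[-\frac12,\frac12]$.

By Lemma 5(i), the law of $z/L$ in $\Psi$ has the same limit. By (4), so does the law of $x_1/L$. To upgrade this weak convergence we use an exact property of the density.

**Lemma 7.** *For all $N$, odd $M$ and $U>0$, $\langle n_j\rangle\ge\langle n_{j+1}\rangle$ for $0\le j<d$.*

*Proof.* Extend the chain to the right until it is symmetric under $i\mapsto i'=2j+1-i$. Put a potential $V>0$ on the added sites. For $i\le j$ define $b_{i\pm}=(a_i\pm a_{i'})/\sqrt2$.

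In the Fock basis of these modes, all off-diagonal matrix elements are nonpositive. The hopping keeps its form, except that the central bond becomes diagonal. The off-diagonal interaction terms are $-\frac U4(b_{i+}^{\dagger2}b_{i-}^2+\text{h.c.})$. Those of the potential are $-\frac V2(b_{i+}^\dagger b_{i-}+\text{h.c.})$.

The unique ground state can thus be chosen with nonnegative coefficients. The operator $n_j-n_{j+1}=b_{j+}^\dagger b_{j-}+\text{h.c.}$ has nonnegative entries, so its expectation is nonnegative. Let $V\to\infty$. ∎

The rescaled densities are even and monotone on each half-line, and their weak limit is continuous. They therefore converge pointwise away from the origin. Scheffé's lemma gives convergence in $L^1$, which proves (c). ∎

## VI. Conclusions and outlook

Open boundaries do localize the exact maximally excited state, but only above a critical filling. The walls act on a central soliton with strength $e^{-\kappa M+o(N)}$, and they pin it when this exceeds the bandwidth. Otherwise they exclude it from $M_c/2$ sites at each end, and it spreads over the remainder.

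At unit filling the central fraction $\langle n_0\rangle/N$ tends to zero for every $\Lambda\ge0.7$. The density then covers at least a fraction $\ln(15/8)/\kappa$ of the chain. The visibility proposed as a probe in Ref. [4] measures the internal shape of the soliton and cannot detect this transition. The averaged density profile can.

Our results are asymptotic and concern the single-band model, so they make no statement about the small chains computed in Ref. [4]. We have not treated $\Lambda<0.7$ or the critical window $M=M_c+o(N)$. We have also bounded $M_c/N$ without proving that it converges. As a heuristic check, Stirling's formula applied to the leading perturbative amplitude [2,6] suggests $M_c/N\simeq1-1/\ln(8\Lambda)$ at strong coupling, which is consistent with (a).

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. A. C. Scott, J. C. Eilbeck, and H. Gilhøj, Physica D **78**, 194 (1994).
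3. M. W. Jack and M. Yamashita, arXiv:cond-mat/0501470; P. Buonsante, V. Penna, and A. Vezzani, arXiv:cond-mat/0507492.
4. R. Franzosi, S. M. Giampaolo, and F. Illuminati, *Quantum localization and bound state formation in Bose-Einstein condensates*, arXiv:1007.2416.
5. R. A. Pinto, M. Haque, and S. Flach, arXiv:0902.3249.
6. O. Mansikkamäki, S. Laine, and M. Silveri, arXiv:2101.06032; O. Mansikkamäki, S. Laine, A. Piltonen, and M. Silveri, arXiv:2205.05958.
7. B. Blain, G. Marchegiani, L. Amico, and G. Catelani, arXiv:2606.19339.
8. J.-M. Lévy-Leblond, J. Math. Phys. **10**, 806 (1969); see also M. Lewin, arXiv:1510.04407.
9. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
10. A. Bovier, M. Eckhoff, V. Gayrard, and M. Klein, Commun. Math. Phys. **228**, 219 (2002).
11. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).
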